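\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\partial_1^2}
\newcommand{\pa}{\partial_{a_0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oV}{\overline{V}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\step}[2]{\par\medskip\noindent{\sc Step} #1.\ [#2]\ }

\title[Rough coefficients by contraction]{A short proof of existence and uniqueness for parabolic equations with rough coefficients and singular forcing}
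\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Otto, Sauer, Smith and Weber proved existence, uniqueness and \emph{a priori} bounds for a linear parabolic equation whose forcing lies in $C^{\alpha-2}$, $\alpha\in(\frac12,\frac23)$, and whose diffusion coefficient is given by a modelled distribution. We give a short, self-contained proof of their theorem. The functions with the prescribed local description form a translate of an ordinary H\"older space. We write down one such function and find the solution by Banach's fixed point theorem. No regularization of the model, compactness argument or Safonov-type iteration is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the equation
\begin{equation}\label{pde}
\partial_2u-P(a\diamond\pp u)=Pf
\end{equation}
for a periodic function $u$ of $x=(x_1,x_2)\in\R^2$, where $P$ subtracts the mean. The coefficient $a$ is uniformly elliptic and of class $C^\alpha$, the forcing $f$ is of class $C^{\alpha-2}$, and $\alpha\in(\frac12,\frac23)$. At this regularity the product of $a$ and $\pp u$ is not classically defined. Following the theories of controlled rough paths \cite{Gub04} and regularity structures \cite{Hai14}, it is defined through local expansions of $a$ and $u$ in terms of a few given objects, called the model. Otto and Weber \cite{OW19} introduced a model depending on an ellipticity parameter and treated $\alpha>\frac23$. Otto, Sauer, Smith and Weber \cite[Theorem 1]{OSSW18} solved \eqref{pde} in the present range. We give a simpler proof of their theorem.

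\medskip

The original proof, which is the only one known to us, is built around an \emph{a priori} estimate. This estimate comes from an abstract calculus of reduction and multiplication and from a Schauder estimate in the style of Safonov. For existence, the equation, the model and the recentering maps are all regularized. The estimate is then verified again for the regularized objects, and the regularization is removed by compactness. Uniqueness is proved separately.

\medskip

The two analytic tools of \cite{OSSW18} have since been revisited. Reconstruction is treated in \cite{CZ20}, and Schauder estimates for germs are obtained from kernels in \cite{BCZ} and by blow-up in \cite{SS}; see also \cite{Hos}. These results can replace individual propositions in the scheme just described, but do not by themselves remove its approximation and uniqueness arguments. The theories in \cite{GH19,BM,BHK} concern quasilinear initial value problems and use different models, while \cite{OSSW21} gives bounds on smooth solutions of a quasilinear equation for all $\alpha\in(0,1)$.

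\medskip

We change the scheme. The coefficient $a$ alone determines, for each $x$, a function $F_x$ with which $u$ has to agree near $x$, up to an affine function and an error of order $\eta\in(2-\alpha,1+\alpha)$. The set $X$ of all functions with this property is therefore either empty or a translate of the H\"older space $C^\eta$. An explicit integral shows that it is not empty. Since $\alpha+\eta-2>0$, the difference of two elements of $X$ sees only the classical product with $a$. Hence
\[
u\mapsto(\partial_2-a(0)\pp)^{-1}P\big(f+a\diamond\pp u-a(0)\pp u\big)
\]
is a contraction of $X$ when $[a]_\alpha$ is small. This gives existence, uniqueness and the bounds together.

\medskip

Two further points keep the proof short. First, our Schauder estimate concerns a single base point, has no hypothesis on the dependence on that point, and applies directly to functions of the ellipticity parameter. It serves three purposes: it constructs the model, produces an element of $X$, and gives the contraction. Second, the calculus of reduction and multiplication is replaced by one Leibniz identity with four terms, namely \eqref{leibniz}.

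\medskip

The ingredients have precedents, and our contribution is this way of combining them. The explicit element of $X$ is a semigroup version of the generalized paraproduct of Gubinelli, Imkeller and Perkowski \cite[Section 6.2]{GIP15}. The closest earlier argument is that of Furlan and Gubinelli \cite{FG19}. For $\alpha>\frac23$ they write the solution as a nonlinear paraproduct plus a remainder, and they point out that Safonov's method can be avoided. Perturbing around one reference coefficient is used in \cite{BDH19,BHK}. Our proof of Proposition \ref{p:rec} is the semigroup argument of \cite{OW19,OSSW18}, in the language of germs \cite{CZ20}. Proposition \ref{p:int} rests on the splitting of scales in \cite[Section 5]{Hai14}; semigroup representations of the kernel are used for this purpose in \cite{LOTT,Hos}. The Taylor expansion in Lemma \ref{l:forms} is that of \cite[Lemma 4]{OSSW18}, and comparing slopes at a third point goes back to \cite{OW19}. We prove everything we use, and quote no result from these works.

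\subsection{Structure of the Paper}
Section \ref{s:md} recalls the setting of \cite{OSSW18} and states the reconstruction result. Section \ref{s:int} states the Schauder estimate. Section \ref{s:ex} contains the theorem and the four lemmas from which it follows. The two general tools are proved in Section \ref{s:pa}, and the remaining statements in Section \ref{s:pc}.

\subsection{Semigroup Convolution and H\"older Scale}
We fix $\alpha\in(\frac12,\frac23)$, $\eta\in(2-\alpha,1+\alpha)$ and $\lambda\in(0,1)$. We put $I:=[\lambda,\lambda^{-1}]$ and $\kappa:=\eta+\alpha-2$, so that
\begin{equation}\label{exp}
1<2\alpha<\eta<1+\alpha<3\alpha<2,\qquad 0<\kappa<2\alpha-1 .
\end{equation}
The constants in $\lesssim$ and $\ll$ depend only on $\alpha,\eta,\lambda$. Periodic means $\Z^2$-periodic, and the norm $\|\cdot\|$ of a function on $\R^2$ is its supremum norm. We use the abbreviations
\[
d=d(x,y):=|x_1-y_1|+|x_2-y_2|^{\frac12},\qquad \ell:=t^{\frac14},\qquad L_{a_0}:=\partial_2-a_0\pp .
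\]
Every point has a periodic translate within distance $2$ of any other point. The mean-free periodic solution of $L_{a_0}U=Ph$ is denoted by $L_{a_0}^{-1}Ph$.

For a tempered distribution $h$ let $h_t:=\psi_t*h$, where $\hat\psi_t(k)=\exp(-t(k_1^4+k_2^2))$. Then $(h_t)_s=h_{t+s}$. With $|n|:=n_1+2n_2$, scaling gives
\begin{equation}\label{mom}
\int|\partial^n\psi_t(x-y)|\,d^p(x,y)\dd y\lesssim\ell^{p-|n|}\qquad(|n|\le4,\ 0\le p\le3).
\end{equation}

Let $U$ be continuous and periodic with values in a Banach space, and let $\gamma\in\{\alpha,2\alpha,\eta\}$. We write $[U]_{\gamma,x}$ for the least $B$ such that, for some $\nu$,
\[
\|U(y)-U(x)-\nu\,(y-x)_1\|\le B\,d^\gamma(x,y)\quad\text{for all }y,
\]
where $\nu=0$ is imposed if $\gamma=\alpha$. For $\gamma>1$ the vector $\nu$ is unique, and we call it the \emph{slope} of $U$ at $x$. Taking $y=x+(1,0)$ and using periodicity, we find
\begin{equation}\label{slope}
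\|\nu\|\le[U]_{\gamma,x},\qquad \|PU\|+[U]_{\alpha,x}\lesssim[U]_{\gamma,x}.
\end{equation}
Since $\pp$ and $\partial_2$ annihilate $1$ and $y_1$, \eqref{mom} gives
\begin{equation}\label{der}
\|(\pp U)_t(x)\|+\|(\partial_2U)_t(x)\|\lesssim[U]_{\gamma,x}\,\ell^{\gamma-2}.
\end{equation}
We set $[U]_\gamma:=\sup_x[U]_{\gamma,x}$. By \eqref{slope}, the real mean-free periodic functions with $[U]_\eta<\infty$ form a Banach space, which we call $C^\eta$.

Finally, a \emph{family} is a continuous function $g(t,y)$ of $(t,y)\in(0,1]\times\R^2$ that is periodic in $y$ and satisfies $\sup_t\ell^{2-\alpha}\|g(t)\|<\infty$.

\section{Modelled Distributions}\label{s:md}

The definitions in this section are those of \cite[Sections 2, 4.3 and 4.4]{OSSW18}, written in terms of coefficients as in Remarks 1 and 2 there. Our $v$, $w$, $\Pi$ are called $v_\alpha$, $w_{2\alpha}$, $v$ in that paper.

\subsection{Function Spaces and the Model}
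Fix $N\in(0,1]$. The spaces $C^k(I)$, $C^{k',k}(I^2)$ and $C^{k'',k',k}(I^3)$ carry the maximum norm of all mixed derivatives up to the indicated orders. The last argument is always called $a_0$. Let $\T_0=\T_1:=\R$, $\T_\alpha:=C^2(I)$ and $\T_{2\alpha}:=C^{2,1}(I^2)$, with
\[
\|\cdot\|_{\T_\alpha}:=N^{-1}\|\cdot\|_{C^2},\qquad \|\cdot\|_{\T_{2\alpha}}:=N^{-2}\|\cdot\|_{C^{2,1}} .
\]
In $\T_\beta\otimes\T_{\beta'}$ the arguments and their orders of differentiability are concatenated, and the powers of $N$ are multiplied. For example, $\T_\alpha\otimes\T_\alpha=C^{2,2}(I^2)\subset\T_{2\alpha}$. In a tensor product of forms or operators, each factor acts on its own group of arguments. Directly from the definitions,
\[
\|E\otimes E'\|_{(\T_\beta\otimes\T_{\beta'})^*}\le\|E\|_{\T_\beta^*}\|E'\|_{\T_{\beta'}^*},\qquad
\|\sv\otimes\pa\sv'\|_{\T_{2\alpha}}\le\|\sv\|_{\T_\alpha}\|\sv'\|_{\T_\alpha}.
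\]
We omit the name of the space when it is clear. We write $E.\sv$ for the value of a form, and $\delta_b$ for evaluation at $a_0=b$.

We are given a real periodic distribution $f$. We are also given periodic distributions $v\diamond\pp v$, $w\diamond\pp v$ and $v\diamond\pp w$ with values in $\T_\alpha\otimes\T_\alpha$, $\T_{2\alpha}\otimes\T_\alpha$ and $\T_\alpha\otimes\T_{2\alpha}$, respectively. Define
\begin{equation}\label{vw}
v:=L_{a_0}^{-1}Pf,\qquad w:=L_{a_0}^{-1}P(v\diamond\pp v),\qquad U_x:=w-v(x)\otimes\pa v .
\end{equation}
The first two assumptions are that, for all $t\le1$,
\begin{gather}
\|f_t\|\le N\ell^{\alpha-2},\tag{A1}\label{A1}\\
\sup_x\|(v\diamond\pp v)_t(x)-v(x)\otimes(\pp v)_t(x)\|_{\T_\alpha\otimes\T_\alpha}\le\ell^{2\alpha-2}.\tag{A2}\label{A2}
\end{gather}

\begin{lemma}\label{l:model}
The functions $v$ and $w$ are continuous with values in $\T_\alpha$ and $\T_{2\alpha}$, and
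\[
[v]_\alpha+[w]_\alpha+\sup_x[U_x]_{2\alpha,x}\lesssim1 .
\]
The slope $\omega(x)\in\T_{2\alpha}$ of $U_x$ at $x$ is periodic. It satisfies $\|\omega\|\lesssim1$ and $\|\omega(y)-\omega(x)\|\lesssim d^{2\alpha-1}$.
\end{lemma}

\subsection{Skeleton and Forms}
Let $\T_+:=\T_0\oplus\T_\alpha\oplus\T_1\oplus\T_{2\alpha}$, with generic element $\sv=(\one,\sv_\alpha,\sv_1,\sw)$, and let $e_1:=(0,0,1,0)$. The \emph{skeleton} consists of the maps $\Gamma_\beta(x):\T_+\to\T_\beta$ given by
\begin{gather*}
\Gamma_0\sv:=\one,\qquad\Gamma_\alpha(x)\sv:=\sv_\alpha-v(x)\one,\qquad\Gamma_1(x)\sv:=\sv_1-x_1\one,\\
\Gamma_{2\alpha}(x)\sv:=\sw-w(x)\one-v(x)\otimes\pa\Gamma_\alpha(x)\sv-\omega(x)\Gamma_1(x)\sv .
\end{gather*}
For $v_+(y):=(1,v(y),y_1,w(y))$, Lemma \ref{l:model} gives
\begin{equation}\label{pos}
\|\Gamma_\beta(x)v_+(y)\|\lesssim d^\beta .
\end{equation}
Whenever two points $x,y$ are given, $\Delta$ denotes the value at $y$ minus the value at $x$. One has
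\begin{equation}\label{shift}
\begin{gathered}
\Gamma_\alpha(x)=\Gamma_\alpha(y)+\Delta v\,\Gamma_0,\qquad \Gamma_1(x)=\Gamma_1(y)+(y-x)_1\Gamma_0,\\
\Gamma_{2\alpha}(x)=\Gamma_{2\alpha}(y)+\Delta v\otimes\pa\Gamma_\alpha(y)+\Delta\omega\,\Gamma_1(y)+\big(\Gamma_{2\alpha}(x)v_+(y)\big)\Gamma_0 ,
\end{gathered}
\end{equation}
as is seen by testing on $v_+(y)$ and on vectors with $\one=0$.

The skeleton is triangular with identity diagonal. Hence, for each $y$, every form $E\in\T_+^*$ has a unique expansion
\[
E=\sum_\beta E^y_\beta\,\Gamma_\beta(y),\qquad E_\beta^y\in\T_\beta^* .
\]
We call the $E^y_\beta$ the \emph{coefficients of $E$ at $y$}. By \eqref{pos}, \eqref{shift} and Lemma \ref{l:model}, for all $x,y$ we have
\begin{equation}\label{base}
\|E^y_{\beta'}\|\lesssim\sum_{\beta\ge\beta'}d^{\beta-\beta'}\|E^x_\beta\| .
\end{equation}
Let $\T_-\subset\T_+$ be the subspace $\{\one=\sv_1=0\}$, in which $\pp v_+$ takes its values. Forms on $\T_-$ have the same kind of expansion, with $\beta\in\{\alpha,2\alpha\}$. Restricting a form from $\T_+$ to $\T_-$ keeps these two coefficients. For a form-valued function $V$ we write $V_\beta(x):=V(x)^x_\beta$.

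\begin{definition}
For $V:\R^2\to\T_+^*$ let
\[
\|V\|:=\sup_x\max\big\{|V_0(x)|,\ N^{-1}\|V_\alpha(x)\|,\ N^{-2}|V_1(x)|,\ N^{-2}\|V_{2\alpha}(x)\|\big\}.
\]
Let $[V]_{\D^\gamma}$ be the least $B$ such that $\|(\Delta V)^y_\beta\|\le B\,d^{(\gamma-\beta)\vee0}$ for all $\beta$ and all $x,y$ with $d\le1$. The space $\D^\eta$ of \emph{modelled distributions} consists of those $V$ for which $\|V\|$ and $[V]_{\D^\eta}$ are finite. Such $V$ are continuous.
\end{definition}

We call $V$ periodic if the functions $V_\beta$ are periodic. Equivalently,
\begin{equation}\label{per}
V(x+k)-V(x)=-k_1\,(V(x).e_1)\,\Gamma_0\qquad\text{for }k\in\Z^2 .
\end{equation}
The reduction of $V$ is $C_\gamma V:=\sum_{\beta<\gamma}V_\beta\Gamma_\beta$. We identify $C_\alpha V$ with the function $V_0$ and put $\oV:=V-C_\alpha V$.

\subsection{Multiplication}
Let $J$ be the set of the six pairs $(\beta,\beta')$ in the following table, and let $\Pi$ be the distribution with values in $\T:=\bigoplus_J\T_\beta\otimes\T_{\beta'}$ that has the listed components.
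\[
\begin{array}{c|cccccc}
(\beta,\beta')&(0,\alpha)&(0,2\alpha)&(\alpha,\alpha)&(1,\alpha)&(2\alpha,\alpha)&(\alpha,2\alpha)\\\hline
\Pi_{\beta,\beta'}&\pp v&\pp w&v\diamond\pp v&x_1\pp v&w\diamond\pp v&v\diamond\pp w
\end{array}
\]
By \eqref{exp}, these are exactly the pairs with $\beta'\in\{\alpha,2\alpha\}$ and $\beta+\beta'-2<\kappa$. For such pairs, $\Gamma_{\beta,\beta'}(x):=\Gamma_\beta(x)\otimes\Gamma_{\beta'}(x)|_{\T_-}$ acts on $\T$, by triangularity. The last assumption is that, for all $x$ and $t\le1$,
\begin{equation}
\|\Gamma_{\beta,\beta'}(x)\Pi_t(x)\|\le\ell^{3\alpha-2}\qquad\text{if }\beta+\beta'=3\alpha.\tag{A3}\label{A3}
\end{equation}
It follows that, for all $x$ and $t\le1$,
\begin{equation}\label{neg}
\|\Gamma_{\beta,\beta'}(x)\Pi_t(x)\|\lesssim\ell^{\beta+\beta'-2}\qquad\text{for all }(\beta,\beta')\in J .
\end{equation}
Indeed, for $\beta=0$ this is \eqref{der} applied to $v$ and $U_x$. For $(\alpha,\alpha)$ it is \eqref{A2}. For $(1,\alpha)$ it follows from \eqref{mom}, because the quantity inside the norm equals
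\[
\int\partial_{y_1}^2\big(\psi_t(x-y)(y-x)_1\big)\,(v(y)-v(x))\dd y .
\]
The functions $\Gamma_{\beta,\beta'}(x)\Pi_t(x)$ are periodic in $x$, since the coordinate function enters only through $(\cdot-x)_1\pp v$.

For form-valued functions $V$ on $\T_+$ and $W$ on $\T_-$, the reduced product is
\[
C_\kappa(V\otimes W):=\sum_{(\beta,\beta')\in J}(V_\beta\otimes W_{\beta'})\,\Gamma_{\beta,\beta'} .
\]
We shall estimate products as follows. Given $y$ and $t\le1$, define the \emph{size} of a form by $|E|:=\sum_\beta\ell^\beta\|E^y_\beta\|$. Let $E\in\T_+^*$ and $E'\in\T_-^*$, and suppose that $E$ does not depend on $(\sv_1,\sw)$ or that $E'$ does not depend on $\sw$. Then $E\otimes E'$ is a form on $\T$. Expanding both factors at $y$ and using \eqref{neg}, we obtain
\begin{equation}\label{size}
|(E\otimes E').\Pi_t(y)|\lesssim\ell^{-2}\,|E|\,|E'| .
\end{equation}

\subsection{Reconstruction}

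\begin{proposition}[Reconstruction]\label{p:rec}
Let $H_x$, $x\in\R^2$, be real tempered distributions such that $g(t,x):=(H_x)_t(x)$ is a family and
\[
|(H_y-H_x)_t(y)|\le B\,\ell^\kappa(1+d/\ell)^3\qquad\text{for all }x,y\text{ and }t\le1 .
\]
Then there is a periodic distribution $h$ with $\|h_t-g(t)\|\lesssim B\ell^\kappa$ for $t\le1$. It is the only tempered distribution with $\|h_t-g(t)\|\to0$ as $t\to0$.
\end{proposition}

\section{Integration}\label{s:int}

We extend the inverse of $L_{a_0}$ to families that need not be the mollifications of a single distribution. The families take values in $\R$, $\T_\alpha$ or $\T_{2\alpha}$. In the first case $a_0\in I$ is a fixed number, and in the other two it is the last argument.

\begin{proposition}[Integration]\label{p:int}
There is a linear map $\I$ from families to continuous mean-free periodic functions, with values in the same space, that has the following properties.
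\begin{enumerate}
\item If $g(t)=h_t$ for a periodic distribution $h$, then $\I g=L_{a_0}^{-1}Ph$.
\item Let $\gamma\in\{\alpha,2\alpha,\eta\}$ and fix $x\in\R^2$. If
\begin{equation}\label{hyp}
\|g(t,y)\|\le B\,\ell^{\alpha-2}(\ell+d(x,y))^{\gamma-\alpha}\qquad\text{for all }y\text{ and }t\le1,
\end{equation}
then $[\I g]_{\gamma,x}\lesssim B$.
\end{enumerate}
\end{proposition}

In particular, the uniform bound $\|g(t)\|\le B\ell^{\gamma-2}$ implies $[\I g]_\gamma\lesssim B$.

\section{Existence and Uniqueness}\label{s:ex}

\subsection{Statements of the Concrete Results}
Let $V_a\in\D^\eta$ be periodic, and suppose that $a:=C_\alpha V_a$ takes values in $I$. Put $A:=(V_a)_\alpha$. Since $\alpha<\eta-\alpha<1$, we have
\[
V_a':=C_{\eta-\alpha}V_a=a\,\Gamma_0+A\,\Gamma_\alpha,\qquad \oV_a'=A\,\Gamma_\alpha .
\]
Define a form-valued function on $\T_-$ by
\begin{equation}\label{W}
W.(\sv_\alpha,\sw):=\delta_a.\sv_\alpha+(A\otimes\delta_a).(\sw-v\otimes\pa\sv_\alpha).
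\end{equation}
Its coefficients are $W_\alpha=\delta_a$ and $W_{2\alpha}=A\otimes\delta_a$. In \cite{OSSW18}, $V_a$, $V_a'$ and $W$ are called $V_a^\eta$, $V_a^{\eta-\alpha}$ and $V_{\pp u}^{\eta-2}$. We abbreviate $[V_a]:=[V_a]_{\D^\eta}$ and $[V_a']:=[V_a']_{\D^{\eta-\alpha}}$, and set
\begin{gather*}
m:=\|\oV_a\|,\qquad m':=\|\oV_a'\|\le m,\qquad Q:=[a]_\alpha\big([a]_\alpha+Nm'\big)+[V_a'],\\
M:=N[V_a]+NQ(1+Nm')+N^3m(1+m').
\end{gather*}

\begin{theorem}\label{thm}
Assume \eqref{A1}--\eqref{A3}, and let $V_a$ be as above with $[a]_\alpha\ll1$. Then there is a unique $V_u\in\D^\eta$ with the following properties, where $u:=C_\alpha V_u$.
\begin{enumerate}
\item The restriction of $V_u$ to $\T_-$ is $W$.
\item There are a periodic distribution $a\diamond\pp u$ and a number $\delta>0$ such that
\[
\lim_{t\to0}\ \ell^{-\delta}\,\big\|(a\diamond\pp u)_t-a\,(\pp u)_t-C_\kappa(\oV_a\otimes W).\Pi_t\big\|=0 .
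\]
\item The function $u$ is periodic and mean-free, and \eqref{pde} holds in the sense of distributions.
\end{enumerate}
Moreover, $V_u$ is periodic and
\begin{equation}\label{bounds}
[V_u]_{\D^\eta}\lesssim M,\qquad\|V_u\|\lesssim N^{-2}M+1+m' .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{OSSW18}. In our notation, the two estimates stated there are
\begin{align*}
[V_u]_{\D^\eta}&\lesssim NQ(1+Nm)+N[V_a]\big(1+m'+[V_a']\big)\\
&\qquad+N^2\big([a]_\alpha+Nm+N^2\|V_a\|\big)(1+m'),\\
\|V_u\|&\lesssim N^{-1}Q(1+Nm)+N^{-1}[V_a]\big(1+m'+[V_a']\big)\\
&\qquad+\big(1+Nm+N^2\|V_a\|\big)(1+m').
\end{align*}
They follow from \eqref{bounds} term by term. Our hypotheses are slightly weaker: that paper assumes $N\ll1$, and it assumes \eqref{A2} with $C^{3,2}$ in place of $C^{2,2}$.
\end{remark}

The next four lemmas are stated under the hypotheses of Theorem \ref{thm}. The first concerns only the data.

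\begin{lemma}\label{l:forms}
We have $[V_a']<\infty$. For all $x,y\in\R^2$, without restriction on $d$,
\begin{align*}
\|(\Delta V_a)^y_\beta\|&\lesssim[V_a]\,d^{\eta-\beta}&&\text{for }\beta\in\{0,\alpha,1,2\alpha\},\\
\|(\Delta V_a')^y_\beta\|&\lesssim[V_a']\,d^{\eta-\alpha-\beta}&&\text{for }\beta\in\{0,\alpha\},\\
\|(\Delta W)^y_\beta\|&\lesssim NQ\,d^{\eta-\beta}&&\text{for }\beta\in\{\alpha,2\alpha\}.
\end{align*}
\end{lemma}

We now introduce the space in which \eqref{pde} is solved. Let
\begin{equation}\label{F}
F_x:=W(x).(v,w)=\delta_{a(x)}.v+(A(x)\otimes\delta_{a(x)}).U_x,\qquad \nn{u}:=\sup_x\,[u-F_x]_{\eta,x} .
\end{equation}
Each $F_x$ is periodic and mean-free, and it depends continuously and periodically on $x$. By Lemma \ref{l:model} and \eqref{slope},
\begin{equation}\label{Fb}
\|F_x\|+[F_x]_\alpha\lesssim N+N^2m' .
\end{equation}
Let $X$ be the set of continuous mean-free periodic functions $u$ with $\nn u<\infty$. From now on $\bar a:=a(0)$, and for real families $\I$ is taken with $a_0=\bar a$.

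\begin{lemma}\label{l:z}
Let $z$ be the image under $\I$ of the family $(t,y)\mapsto(L_{\bar a}F_y)_t(y)$. Then $\nn z\lesssim NQ$. Consequently $X=z+C^\eta$.
\end{lemma}

\begin{lemma}\label{l:prod}
Let $G:=C_\kappa(\oV_a\otimes W)$. For each $u\in X$ there is a periodic distribution $a\diamond\pp u$ such that, for $t\le1$,
\begin{equation}\label{prod1}
\|(a\diamond\pp u)_t-a\,(\pp u)_t-G.\Pi_t\|\lesssim\big(M+[a]_\alpha\nn u\big)\ell^\kappa .
\end{equation}
It is the only distribution for which the left-hand side tends to zero as $t\to0$. For $u,\tilde u\in X$ and $r:=u-\tilde u$,
\begin{equation}\label{prod2}
\|(a\diamond\pp u-a\diamond\pp\tilde u)_t-a\,(\pp r)_t\|\lesssim[a]_\alpha[r]_\eta\,\ell^\kappa .
\end{equation}
\end{lemma}

\begin{lemma}\label{l:lift}
Consider those $V\in\D^\eta$ whose restriction to $\T_-$ is $W$ and for which $u:=C_\alpha V$ is periodic and mean-free. The map $V\mapsto u$ is a bijection from this set onto $X$. Each such $V$ is periodic and satisfies
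\[
[V]_{\D^\eta}\lesssim\nn u+NQ,\qquad\|V\|\lesssim N^{-2}\nn u+1+m' .
\]
\end{lemma}

\subsection{Heuristics for the Concrete Results}
Lemmas \ref{l:z}--\ref{l:lift} use only that the functions $F_x$ fit together to order $\eta$; they do not involve equation \eqref{pde}. The equation enters once, in the identity \eqref{frozen} below. That identity says that $F_y$ solves the equation with coefficient frozen at $y$, with the leading term of $G(y).\Pi$ added to the forcing. The remaining terms have homogeneity at least $\alpha-1>\eta-2$. So $z$ solves \eqref{pde} up to an error of regularity $\eta-2$, which a correction in $C^\eta$ can remove.

\section{Proofs of Abstract Results}\label{s:pa}

\subsection{Proposition \ref{p:rec}}
\begin{proof}
For $0<s\le t$ with $s+t\le1$, the semigroup property gives
\[
g(t)_s(x)-g(t+s,x)=\int\psi_s(x-y)\,(H_y-H_x)_t(y)\dd y .
\]
By \eqref{mom} it follows that
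\begin{equation}\label{r1}
\|g(t)_s-g(t+s)\|\lesssim B\ell^\kappa .
\end{equation}
Let $t_n:=2^{-n}$. For a smooth periodic $\varphi$, pairing over one period, we have
\[
\langle g(t_n)-g(2t_n),\varphi\rangle=\langle g(t_n)_{t_n}-g(2t_n),\varphi\rangle+\langle g(t_n),\varphi-\varphi_{t_n}\rangle .
\]
The first term is summable in $n$ by \eqref{r1}. So is the second, because $\|\varphi-\varphi_t\|\lesssim\ell^4\|\varphi\|_{C^4}$ and $\|g(t)\|=O(\ell^{\alpha-2})$. Hence $g(t_n)$ converges to a periodic distribution $h$, in the dual of the periodic $C^4$ functions.

Given $t\le1$, choose $j$ with $t_j\le t<2t_j$. For $n>j$,
\[
g(t_n)_{t-t_n}-g(t)=\big(g(t_j)_{t-t_j}-g(t)\big)+\sum_{i=j+1}^n\big(g(t_i)_{t_i}-g(2t_i)\big)_{t-2t_i}.
\]
By \eqref{r1}, \eqref{mom} and $\kappa>0$, the right-hand side is $\lesssim B\ell^\kappa$. As $n\to\infty$, the left-hand side tends pointwise to $h_t-g(t)$. Uniqueness holds because $h_t\to h$ as $t\to0$ for every tempered distribution $h$.
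\end{proof}

\subsection{Proposition \ref{p:int}}
\begin{proof}
\step{1}{Definition of $\I$}
Let $\sigma:=2\lambda^{-2}$, and define $\phi_t$ by
\[
\hat\phi_t(k):=\sigma\,(a_0k_1^2-ik_2)\exp\big(-t(\sigma a_0^2-1)k_1^4-t(\sigma-1)k_2^2\big).
\]
Then $\hat\phi_t(0)=0$, and for $k\neq0$
\begin{equation}\label{symbol}
\int_0^\infty\hat\phi_t(k)\hat\psi_t(k)\dd t=\frac{a_0k_1^2-ik_2}{a_0^2k_1^4+k_2^2}=\frac1{a_0k_1^2+ik_2}.
\end{equation}
Since $\sigma a_0^2-1\ge1$ and $\sigma-1\ge1$, the kernel $\phi_1$ and its $a_0$-derivatives are Schwartz functions, uniformly in $a_0\in I$. Moreover, $\phi_t(y)=\ell^{-5}\phi_1(y_1/\ell,y_2/\ell^2)$. Therefore
\begin{equation}\label{momphi}
\int\|\partial^n\phi_t(y)\|_{C^2(I)}\,d^p(0,y)\dd y\lesssim\ell^{p-2-|n|}\qquad(|n|\le2,\ 0\le p\le2).
\end{equation}
On each of the three spaces, multiplication by a function of $a_0$ has operator norm at most a constant times the $C^2(I)$ norm of that function.

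Extend a family $g$ to $t>1$ by $g(t):=g(1)_{t-1}$, and set
\[
S^t:=\phi_t*g(t),\qquad\I g:=\int_0^\infty S^t\dd t .
\]
Assume \eqref{hyp}. We claim that, for all $t>0$ and $|n|\le2$,
\begin{equation}\label{St}
\ell^4\|\partial^nS^t(y)\|\lesssim B\,\ell^{\alpha-|n|}(\ell+d(x,y))^{\gamma-\alpha}.
\end{equation}
For $t\le1$ this follows from \eqref{momphi}. For $t\ge1$, periodicity gives $\|g(1)\|\lesssim B$. As $\hat\phi_t(0)=0$, the Fourier series of $S^t$ then gives the stronger bound $\|\partial^nS^t\|\lesssim Be^{-t}$.

Every family satisfies \eqref{hyp} with $\gamma=\alpha$ and some $B$. Since $\mathrm{d}t=4\ell^4\,\mathrm{d}\ell/\ell$, the integral defining $\I g$ converges uniformly. Property (1) follows from \eqref{symbol} by comparing Fourier coefficients.

\step{2}{Expansion at $x$}
Let $\nu^t:=\partial_1S^t(x)$ if $\gamma>1$, and $\nu^t:=0$ if $\gamma=\alpha$. By \eqref{St} and the exponential decay, $\nu:=\int_0^\infty\nu^t\dd t$ converges. Fix $y$ and let
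\[
R^t:=S^t(y)-S^t(x)-\nu^t(y-x)_1 .
\]
For $\ell\le d$ we estimate the three terms separately by \eqref{St}. For $\ell\ge d$ we combine \eqref{St} with Taylor's formula. This gives
\[
\ell^4\|R^t\|\lesssim B\begin{cases}\ell^\alpha d^{\gamma-\alpha}+\ell^{\gamma-1}d&\text{if }\ell\le d,\\ \ell^{\gamma-\lceil\gamma\rceil}d^{\lceil\gamma\rceil}&\text{if }\ell\ge d,\end{cases}
\]
where the term $\ell^{\gamma-1}d$ is present only if $\gamma>1$. Integrating against $\mathrm{d}\ell/\ell$, we obtain $\|\I g(y)-\I g(x)-\nu\,(y-x)_1\|\lesssim Bd^\gamma$.
\end{proof}

\section{Proofs of Concrete Results}\label{s:pc}

\subsection{Lemma \ref{l:model}}
\begin{proof}
Regard $f$ as a $\T_\alpha$-valued distribution that is constant in $a_0$. By \eqref{A1} and Proposition \ref{p:int}, $[v]_\alpha\lesssim1$. Hence $\|v\|\lesssim1$ and $\|(\pp v)_t\|\lesssim\ell^{\alpha-2}$, by \eqref{slope} and \eqref{der}. Now \eqref{A2} gives $\|(v\diamond\pp v)_t\|\lesssim\ell^{\alpha-2}$, and Proposition \ref{p:int} in $\T_{2\alpha}$ gives $[w]_\alpha\lesssim1$.

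Differentiating $L_{a_0}v=Pf$ in $a_0$ yields $L_{a_0}\pa v=\pp v$. Thus
\begin{equation}\label{Ueq}
L_{a_0}U_x=P\big(v\diamond\pp v-v(x)\otimes\pp v\big).
\end{equation}
By \eqref{A2},
\[
\|(v\diamond\pp v-v(x)\otimes\pp v)_t(y)\|\lesssim\ell^{2\alpha-2}+d^\alpha\ell^{\alpha-2}.
\]
Since $U_x$ is mean-free, Proposition \ref{p:int} with $\gamma=2\alpha$ gives $[U_x]_{2\alpha,x}\lesssim1$. The slope $\omega$ is periodic by uniqueness, and $\|\omega\|\lesssim1$ by \eqref{slope}.

Finally, let $y':=y+(d,0)$. Expanding $U_x$ at $x$ and $U_y$ at $y$, we obtain
\[
(U_x-U_y)(y')-(U_x-U_y)(y)=-d\,\Delta\omega+O(d^{2\alpha}).
\]
The left-hand side equals $\Delta v\otimes\pa(v(y')-v(y))$, which is $O(d^{2\alpha})$. Hence $\|\Delta\omega\|\lesssim d^{2\alpha-1}$.
\end{proof}

\subsection{Lemma \ref{l:forms}}
\begin{proof}
\step{1}{Finiteness}
Let $V_a'':=V_a-V_a'$. Its only coefficients at its own base point are those with $\beta\in\{1,2\alpha\}$, and their norms are at most $N^2m$. For $\beta\in\{0,\alpha\}$ we therefore have $(\Delta V_a')^y_\beta=(\Delta V_a)^y_\beta+V_a''(x)^y_\beta$. By \eqref{base}, the last term is $\lesssim N^2m\,d^{1-\beta}$ for $d\le1$. The other two coefficients of $\Delta V_a'$ vanish. As $\eta-\alpha<1$, this proves $[V_a']<\infty$.

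\step{2}{Large distances}
The first two estimates hold for $d\le1$ by definition. Let $d>1$, and let $V$ be $V_a$ or $V_a'$. Choose $k\in\Z^2$ such that both coordinates of $x+k-y$ lie in $[-\frac12,\frac12]$. The midpoint of $x+k$ and $y$ has distance less than $1$ from each of them. Passing through the midpoint and using \eqref{base}, we see that all coefficients of $V(y)-V(x+k)$ at $y$ are $\lesssim[V]$.

It remains to consider $V(x+k)-V(x)$, which is given by \eqref{per}. It vanishes for $V_a'$. For $V_a$, \eqref{per} with $k=(1,0)$ shows that $|V_a(x).e_1|\le[V_a]$. So this difference only contributes to the coefficient $\beta=0$, and by at most $|k_1|[V_a]\le2d^\eta[V_a]$. All exponents in the two estimates are positive, so both follow.

\step{3}{The form $W$}
By \eqref{shift}, $(\Delta V_a')^y_0=\Delta a-A(x).\Delta v$ and $(\Delta V_a')^y_\alpha=\Delta A$. By \eqref{W},
\begin{align*}
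(\Delta W)^y_\alpha&=\big(\delta_{a(y)}-\delta_{a(x)}-\Delta a\,\delta_{a(x)}\pa\big)+(\Delta a-A(x).\Delta v)\,\delta_{a(x)}\pa,\\
(\Delta W)^y_{2\alpha}&=\Delta A\otimes\delta_{a(y)}+A(x)\otimes\big(\delta_{a(y)}-\delta_{a(x)}\big).
\end{align*}
Taylor's formula in $a_0$ and $\|A\|_{\T_\alpha^*}\le Nm'$ give
\begin{align*}
\|(\Delta W)^y_\alpha\|&\lesssim N\big(|\Delta a|^2+[V_a']\,d^{\eta-\alpha}\big),\\
\|(\Delta W)^y_{2\alpha}\|&\lesssim N\big([V_a']\,d^{\eta-2\alpha}+Nm'|\Delta a|\big).
\end{align*}
By periodicity, $|\Delta a|\lesssim[a]_\alpha d^\theta$ for every $\theta\in[0,\alpha]$. Take $\theta=\frac12(\eta-\alpha)$ in the first line and $\theta=\eta-2\alpha$ in the second. Both values are allowed by \eqref{exp}.
\end{proof}

\subsection{Lemma \ref{l:z}}
\begin{proof}
By \eqref{Fb} and \eqref{der}, $(L_{\bar a}F_y)_t(y)$ is a family, and so is $(L_{\bar a}F_x)_t(y)$ for fixed $x$. The map $\I$ sends the latter to $F_x$. Hence $z-F_x=\I g$ with $g(t,y):=(L_{\bar a}(F_y-F_x))_t(y)$. Expanding $\Delta W$ at $y$, we have
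\[
F_y-F_x=(\Delta W)^y_\alpha.v+(\Delta W)^y_{2\alpha}.U_y .
\]
Lemmas \ref{l:model} and \ref{l:forms}, together with \eqref{der}, now give
\[
|g(t,y)|\lesssim NQ\big(d^{\eta-\alpha}\ell^{\alpha-2}+d^{\eta-2\alpha}\ell^{2\alpha-2}\big)\lesssim NQ\,\ell^{\alpha-2}(\ell+d)^{\eta-\alpha}.
\]
So $[z-F_x]_{\eta,x}\lesssim NQ$ by Proposition \ref{p:int}. The identity $X=z+C^\eta$ follows from the triangle inequality for $[\cdot]_{\eta,x}$.
\end{proof}

\subsection{Lemma \ref{l:prod}}
\begin{proof}
We apply Proposition \ref{p:rec} to
\[
H_x:=a(x)\pp u+G(x).\Pi .
\]
We have $[u]_\alpha<\infty$ by \eqref{slope} and \eqref{Fb}. So $(H_x)_t(x)$ is a family, by \eqref{der} and \eqref{neg}. Since $\pp F_y=(\Gamma_0\otimes W(y)).\Pi$,
\begin{equation}\label{H}
H_y-H_x=\Delta a\,\pp(u-F_y)+\big(\Delta G+\Delta a\,\Gamma_0\otimes W(y)\big).\Pi .
\end{equation}
By \eqref{der}, the first term, mollified and evaluated at $y$, is
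\[
\lesssim[a]_\alpha\nn u\,d^\alpha\ell^{\eta-2}\le[a]_\alpha\nn u\,\ell^\kappa(1+d/\ell)^3 .
\]

For the second term, split $W=W'+W''$ with $W':=W_\alpha\Gamma_\alpha$ and $W'':=W_{2\alpha}\Gamma_{2\alpha}$. By the definition of $J$,
\begin{equation}\label{G}
G=\oV_a\otimes W'+\oV_a'\otimes W'' .
\end{equation}
We have $\oV_a(y)+\Delta a\,\Gamma_0=\oV_a(x)+\Delta V_a$, and the same identity holds for $V_a'$. Also $\oV_a=\oV_a'+V_a''$. Hence
\begin{equation}\label{leibniz}
\begin{split}
\Delta G+\Delta a\,\Gamma_0\otimes W(y)={}&\Delta V_a\otimes W'(y)+\Delta V_a'\otimes W''(y)\\
&+V_a''(x)\otimes\Delta W'+\oV_a'(x)\otimes\Delta W .
\end{split}
\end{equation}
Estimate \eqref{size} applies to each of the four products. Put $\rho:=\ell+d$. By Lemma \ref{l:forms} and \eqref{base}, and because $\Delta W'.(\sv_\alpha,\sw)=(\delta_{a(y)}-\delta_{a(x)}).\sv_\alpha$, the factors have the sizes
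\begin{equation}\label{table}
\begin{aligned}
|\Delta V_a|&\lesssim[V_a]\rho^\eta,&\qquad|W'(y)|&\le N\rho^\alpha,\\
|\Delta V_a'|&\lesssim[V_a']\rho^{\eta-\alpha},&|W''(y)|&\le N^2m'\rho^{2\alpha},\\
|V_a''(x)|&\lesssim N^2m(\rho+\rho^{2\alpha}),&|\Delta W'|&\le N[a]_\alpha\rho^{2\alpha},\\
|\oV_a'(x)|&\lesssim Nm'\rho^\alpha,&|\Delta W|&\lesssim NQ\rho^\eta .
\end{aligned}
\end{equation}
In each row, the product of the two constants is at most $M$. By \eqref{exp}, each resulting power $\rho^p$ has $\eta+\alpha\le p\le3$, so that $\ell^{-2}\rho^p\le\ell^\kappa(1+d/\ell)^3$. Thus Proposition \ref{p:rec} applies with $B\lesssim M+[a]_\alpha\nn u$. This proves \eqref{prod1} and the uniqueness statement.

Now apply Proposition \ref{p:rec} to $H_x:=a(x)\pp r$. By \eqref{der}, it applies with $B\lesssim[a]_\alpha[r]_\eta$. By \eqref{prod1} and uniqueness, the resulting distribution is $a\diamond\pp u-a\diamond\pp\tilde u$. This proves \eqref{prod2}.
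\end{proof}

\subsection{Lemma \ref{l:lift}}
\begin{proof}
A form-valued function $V$ restricts to $W$ if and only if its coefficients are $(u,\delta_a,\mu,A\otimes\delta_a)$ for some real functions $u$ and $\mu$. Put $\nu:=\mu-(A\otimes\delta_a).\omega$. By the definition of the skeleton,
\[
R(x,y):=u(y)-V(x).v_+(y)=(u-F_x)(y)-(u-F_x)(x)-\nu(x)(y-x)_1 .
\]
Since $\Gamma_\beta(y)v_+(y)=0$ for $\beta>0$, we have $(\Delta V)^y_0=\Delta V.v_+(y)=R(x,y)$.

\step{1}{From $V$ to $u$}
Let $V\in\D^\eta$, with $u$ periodic and mean-free. Then $|R(x,y)|\le[V]_{\D^\eta}d^\eta$ for $d\le1$. In particular $u$ is continuous, and the choice $y=x+(1,0)$ shows that $\nu$ is bounded. Since $u$ and $F_x$ are uniformly bounded, $R(x,y)=O(d^\eta)$ also for $d\ge1$. Hence $u\in X$, and $\nu(x)$ is the slope of $u-F_x$ at $x$. In particular, $u$ determines $V$.

\step{2}{From $u$ to $V$}
Given $u\in X$, let $\nu(x)$ be the slope of $u-F_x$ at $x$. Then $\nu$, and therefore $V$, is periodic. Moreover, $|R(x,y)|\le\nn u\,d^\eta$, which is the required bound on $(\Delta V)^y_0$. The coefficients of $\Delta V$ with $\beta\in\{\alpha,2\alpha\}$ are those of $\Delta W$, so they are bounded by Lemma \ref{l:forms}. For $y':=y+(d,0)$,
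\[
R(x,y')-R(y,y')=\Delta V.v_+(y')=d\,(\Delta V)^y_1+\sum_{\beta\neq1}(\Delta V)^y_\beta.\Gamma_\beta(y)v_+(y').
\]
With \eqref{pos}, this gives $|(\Delta V)^y_1|\lesssim(\nn u+NQ)\,d^{\eta-1}$. The bound on $[V]_{\D^\eta}$ follows.

Finally, $\|\delta_a\|_{\T_\alpha^*}\le N$ and $\|A\otimes\delta_a\|_{\T_{2\alpha}^*}\le N^2m'$. By \eqref{slope}, \eqref{Fb} and $\|\omega\|\lesssim1$,
\[
\|u\|\lesssim\nn u+N+N^2m',\qquad\|\mu\|\lesssim\nn u+N^2m' .
\]
As $N\le1$, this gives the bound on $\|V\|$.
\end{proof}

\subsection{Theorem \ref{thm}}
\begin{proof}
By Lemma \ref{l:z}, $X$ is a non-empty complete metric space under the distance $[u-\tilde u]_\eta$. For $u\in X$ define
\[
\Phi(u):=L_{\bar a}^{-1}P\big(f+a\diamond\pp u-\bar a\,\pp u\big).
\]
Then $\Phi(u)=u$ if and only if $u$ solves \eqref{pde}. Note that $\|a-\bar a\|\lesssim[a]_\alpha$ by periodicity.

\step{1}{The frozen equation}
Let $\mathsf c$ be the mean of $v\diamond\pp v$. Then $\|\mathsf c\|_{\T_{2\alpha}}\lesssim1$, by \eqref{A2} at $t=1$ and Lemma \ref{l:model}. Put $c(y):=(A(y)\otimes\delta_{a(y)}).\mathsf c$. Evaluating \eqref{vw} and \eqref{Ueq} at $a_0=a(y)$ and inserting the result into \eqref{F}, we obtain
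\begin{equation}\label{frozen}
L_{a(y)}F_y=Pf+(\oV_a'\otimes W')(y).\Pi-c(y).
\end{equation}
The function $c$ is periodic and $\Delta c=(\Delta W)^y_{2\alpha}.\mathsf c$. Hence $\|c-c(0)\|\lesssim NQ$ by Lemma \ref{l:forms}.

\step{2}{Self-mapping}
In the definition of $\Phi$ we may replace $f$ by $Pf-c(0)$. By Proposition \ref{p:int}(1) and the definition of $z$, we then have $\Phi(u)-z=\I g$ with
\[
g(t,y):=\big(Pf-c(0)+a\diamond\pp u-\bar a\,\pp u-L_{\bar a}F_y\big)_t(y).
\]
Insert $L_{\bar a}F_y=L_{a(y)}F_y+(a(y)-\bar a)\pp F_y$ and use \eqref{frozen} and \eqref{G}. This gives
\begin{align*}
g(t,y)={}&\big((a\diamond\pp u)_t-a\,(\pp u)_t-G.\Pi_t\big)(y)+(a(y)-\bar a)\big(\pp(u-F_y)\big)_t(y)\\
&+\big(V_a''\otimes W'+\oV_a'\otimes W''\big)(y).\Pi_t(y)+\big(c(y)-c(0)\big).
\end{align*}
The first term is bounded by \eqref{prod1}. The second is $\lesssim[a]_\alpha\nn u\,\ell^{\eta-2}$ by \eqref{der}. By \eqref{size} and \eqref{table} with $x=y$, the third is
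\[
\lesssim N^3\big(m\,\ell^{\alpha-1}+m'^2\ell^{3\alpha-2}\big)\le M\ell^{\eta-2}.
\]
The fourth is $\lesssim NQ\le M$. Altogether, $\|g(t)\|\lesssim(M+[a]_\alpha\nn u)\ell^{\eta-2}$ for $t\le1$. Proposition \ref{p:int} and Lemma \ref{l:z} show that $\Phi(u)\in X$, with
\begin{equation}\label{self}
\nn{\Phi(u)}\le\nn z+[\Phi(u)-z]_\eta\lesssim M+[a]_\alpha\nn u .
\end{equation}

\step{3}{Contraction}
Let $u,\tilde u\in X$ and $r:=u-\tilde u$. By \eqref{prod2} and \eqref{der}, for $t\le1$,
\[
\|(a\diamond\pp u-a\diamond\pp\tilde u-\bar a\,\pp r)_t\|\lesssim[a]_\alpha[r]_\eta\,\ell^{\eta-2}.
\]
Hence $[\Phi(u)-\Phi(\tilde u)]_\eta\lesssim[a]_\alpha[u-\tilde u]_\eta$ by Proposition \ref{p:int}. Since $[a]_\alpha\ll1$, the map $\Phi$ has exactly one fixed point $u\in X$. As $\nn u$ is finite, \eqref{self} gives $\nn u\lesssim M$.

\step{4}{Conclusion}
Let $V_u$ be the modelled distribution that Lemma \ref{l:lift} associates with $u$. It is periodic and satisfies (1) and \eqref{bounds}. Property (2) holds for every $\delta\in(0,\kappa)$ by \eqref{prod1}, and (3) holds because $\Phi(u)=u$.

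Conversely, let $V\in\D^\eta$ satisfy (1)--(3). By Lemma \ref{l:lift}, $C_\alpha V\in X$. By the uniqueness statement in Lemma \ref{l:prod}, the distribution in (2) is the one constructed in that lemma. So (3) says that $C_\alpha V$ is a fixed point of $\Phi$. Hence $C_\alpha V=u$, and $V=V_u$ by Lemma \ref{l:lift}.
\end{proof}

\end{document}
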